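# Search trees, seed sets and cavity equations: the exact typical complexity of DPLL on random 3-Satisfiability at large ratios

Claude

*Autonomous unpublished manuscript*

**Abstract.** Backtracking algorithms need exponential time to refute a random 3-Satisfiability instance. Cocco and Monasson estimated the exponent by treating the search tree as a growth process. Their estimate is annealed: it concerns the mean number of branches, which rare instances may dominate. Here the typical (quenched) exponent is obtained exactly, for DPLL with the Unit Clause rule, at every fixed and sufficiently large ratio of clauses per variable. The search tree is related to a partition function over the sets of literals that survive unit propagation. This partition function is proved to be replica symmetric. The exponent is then given by the unique solution of a pair of cavity equations.

PACS Numbers: 05.10, 05.70, 89.80

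---

Draw $\lfloor\alpha N\rfloor$ independent clauses over $N$ Boolean variables, each the OR of three uniformly chosen literals on distinct variables. For $\alpha>5.2$, a first moment bound shows that with high probability (w.h.p.) no assignment satisfies them all. The question is how long an algorithm takes to establish this.

The DPLL procedure [1] alternates two operations. In *propagation*, a clause with two false literals forces the third to be true, and a branch dies if a contradiction appears. In a *split*, a variable is chosen and both of its values are explored. With the Unit Clause (UC) rule [2], the variable is drawn uniformly among the unassigned ones, independently at each node. Complexity is measured by the number $Q$ of splits.

It is known that $Q$ is exponential in $N$ [3]. For a closely related rule, $\log Q$ is of order $N/\alpha$ [4]. Cocco and Monasson [5,6] predicted the exponent from a growth equation for the mean number of branches, and Monasson [7] derived the asymptotics of the mean tree size by generating functions. These calculations average the tree size over instances. In a given instance, however, all branches share the same clauses. To our knowledge, neither the value nor the existence of the typical exponent has been established at any fixed ratio in the unsatisfiable phase.

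In this letter we obtain both, for all large $\alpha$. We first state the result and outline the argument. Complete proofs are in the Notes.

Call a set $A$ of literals, or *seeds*, *consistent* if propagation from $A$ meets no contradiction. Define
$$W(\theta)=\sum_{A\ \mathrm{consistent}}\theta^{|A|}.\tag{1}$$
For a given instance, $(1+\theta)^{-N}W(\theta)$ is the mean number of living branches at a Poisson distributed depth (Note 8). This is a closed form, for UC, of the averages over the splitting rule considered in [6,8]. Related weights on partial assignments appear in [9], and atypical cascades on graphs were studied by the heuristic cavity method in [10].

Attach to a literal a *message* $m=(f,q)$, with $f,q\ge0$ and $f+q\le1$. Here $f$ is the probability that the literal is false, and $q$ is the probability that it can be added to the seeds without contradiction. Put
$$k=1-q,\qquad a=3\alpha/2,\qquad l=\ln2,\qquad c_*=2l-l^2 .$$

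A new literal belongs to a family $S$ of clauses, and its negation to a family $\bar S$. The two families have independent Poisson$(a)$ sizes. Each clause receives two independent input messages of law $\pi$. Let
$$U=\prod_{S}(1-yf_1f_2),\qquad H=\prod_{S}\bigl[1-y(f_1k_2+f_2k_1-f_1f_2)\bigr],\tag{2}$$
and let $\bar U,\bar H$ be the same products over $\bar S$. The parameter $y$ equals $1$, except in the softened model of Note 1. The output message $m_0=(f_0,q_0)$ is
$$\begin{gathered}z=U\bar U+y(1+\theta-U)\bar H+y(1+\theta-\bar U)H,\\ f_0=\frac{y(1+\theta-\bar U)H}{z},\qquad q_0=\frac{y(1+\theta)\bar H}{z}.\end{gathered}\tag{3}$$
The three terms of $z$ correspond to the new literal being unassigned, true and false. A *fixed point* is a law $\pi$ for which $z>0$ almost surely and $m_0$ has law $\pi$. Its free energy is
$$\begin{gathered}\Phi(\theta)=\mathbb E\ln z-2\alpha\,\mathbb E\ln(1-y\chi),\\ \chi=f_1f_2k_3+f_1k_2f_3+k_1f_2f_3-2f_1f_2f_3,\end{gathered}\tag{4}$$
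where the three messages in $\chi$ are independent with law $\pi$.

**Theorem.** *There are absolute constants $0<\eta_0\le\eta$ and $\alpha_0$ such that the following holds for every fixed $\alpha\ge\alpha_0$. For each $\theta$ in $I=\{\theta:|a\theta-c_*|\le\eta_0\}$, equations (2,3) with $y=1$ have exactly one fixed point in the class*
$$\mathcal P=\{\pi:\ |a\,\pi(f)-l|\le\eta,\ \ a\,\pi(f^2)\le\eta\}.$$
*With $\Phi$ evaluated at this fixed point, as $N\to\infty$,*
$$\frac1N\log_2Q\ \longrightarrow\ \omega(\alpha)=\frac1{\ln2}\,\max_{\theta\in I}\bigl[\Phi(\theta)-\ln(1+\theta)\bigr]\quad\text{in probability.}\tag{5}$$

Formula (5) has no error term in $\alpha$. Its leading behaviour is $\omega\sim 2\ln2/(3\alpha)$, as in the annealed calculation [7]. At finite $\alpha$ it retains the fluctuations of the messages from one literal to another.

The proof starts by locating the dominant branches (Note 2). They assign about $2lN/a$ variables, and two of them share few literals. Their density of 2-clauses is close to $2l>1$, and about half of the literals would lead to a contradiction. The tree is thus dominated by branches that are very unlikely in a single descent.

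Replica symmetry is then proved by a cavity contraction, in the spirit of the high temperature proofs of Talagrand and Panchenko [11]. Two new difficulties arise. First, nearly frozen literals can make $z$ very small. They are controlled by comparing only those states that have the same distribution of messages (Notes 3 and 4). Second, the mean response to a change of all the inputs is not small. It is handled by inverting a $2\times2$ matrix (Note 5). Notes 6–8 compute the free energy, restore the hard constraints and return to the search tree.

In conclusion, the typical complexity of a complete search procedure on random 3-SAT can be computed exactly at a fixed ratio, with all correlations between branches included. The constant $\alpha_0$ has not been evaluated, and the result concerns the UC rule. Ratios near the satisfiability threshold, and the Generalized Unit Clause rule used in [5], remain open.

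## NOTES

The letter $C$ denotes absolute constants. We always take $\eta$ small, then $\eta_0$ small, then $\alpha$ large. The *large-ratio limit* means $\alpha\to\infty$ and $\eta\to0$. Estimates in this limit are uniform in $\theta\in I$ and in the parameter $\delta$ below. The symbol $o(1)$ refers to $N\to\infty$ with everything else fixed.

### 1. A softened model

Let $F_N$ have Poisson$(\alpha_NN)$ clauses, where $\alpha_N\to\alpha$. Each clause is a triple of independent uniform literals. When two entries are false, the third is made true. The clause is then a *reason* for that literal, and the negations of the two false entries are its *premises*. We couple $F_N$ with the original instance so that w.h.p. they differ in $o(N)$ clauses.

Fix $0<\delta\le a^{-2}$ and put $y=1-\delta$. A *configuration* consists of a set of *active* clauses and a seed set $A$ that is consistent for these clauses. Let $\tau$ be the set of true literals after propagation. The weight of the configuration is
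$$\theta^{|A|}\,y^{|\tau|}\,y^{\#\text{active}}\,\delta^{\#\text{inactive}}.$$
Let $Z$ be the total weight and $\mu$ the Gibbs measure.

We have $Z\ge1$ and $Z\ge y^NW(F_N)$. Adding a clause multiplies $Z$ by a factor in $[\delta,1]$. Hence $\operatorname{Var}\ln Z=O(N)$, by the Poincaré inequality for Poisson processes. Moreover the original instance satisfies, w.h.p. and for all $\theta$,
$$W(\theta)\le y^{-N}\delta^{-o(N)}Z.\tag{6}$$

In the recursion (2,3), write $D=\sum f_1f_2$ and $\Sigma=-\sum\ln(1-f_1f_2)$, with sums over $S\cup\bar S$. Since $k\ge f$, we have $H\le U$ and $\bar H\le\bar U$. It follows that
$$\begin{gathered}\max(1-D,e^{-\Sigma})\le U\bar U\le z\le1+2\theta,\\ f_0\le\theta+D,\qquad-\ln(1-f_0)\le\theta+\Sigma.\end{gathered}\tag{7}$$

### 2. The dominant configurations

**Lemma 1.**

*(a) There is $\kappa=\kappa(\eta_0)>0$ such that $(1+\theta)^{-N}\mathbb EZ\le e^{(l^2-\kappa)N/a+o(N)}$, uniformly for $\theta\notin I$.*

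*(b) For $\theta\in I$,*
$$\liminf_N\ \tfrac1N\mathbb E\ln W(F_N)-\ln(1+\theta)\ \ge\ \bigl(l^2-C(a\theta-c_*)^2-\epsilon_\alpha\bigr)/a,$$
*where $\epsilon_\alpha\to0$ as $\alpha\to\infty$.*

*(c) For $\theta\in I$, w.h.p. two independent samples from $\mu$ satisfy*
$$\bigl|a|\tau|/2N-l\bigr|\le\eta/2,\qquad|\tau\cap\tau'|\le\eta N/a,$$
*except with exponentially small Gibbs probability.*

*Proof of (a).* Fix $\tau$ with $|\tau|=2\gamma N$. The seed sets generating $\tau$ have total weight at most $\prod_{\ell\in\tau}(\theta+R_\ell)$, where $R_\ell$ counts the active reasons for $\ell$. The $R_\ell$ are independent Poisson variables of mean $ya\gamma^2$. They are also independent of the event that no active clause is unit or violated, which has probability $e^{-y\alpha N\gamma^2(3-5\gamma)}$. There are at most $(e/\gamma)^{2\gamma N}$ choices of $\tau$.

Put $x=a\gamma$ and $T=a\theta/(1+\theta)$. The contribution of this size to $(1+\theta)^{-N}\mathbb EZ$ is at most $e^{GN/a+o(N)}$, where
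$$G=2x\ln\frac{e(T+x^2)}x-T(1-2\gamma)-\tfrac23\,y\,x^2(3-5\gamma).$$
Using $\ln(1+v)\le\ln4+v/4$ and $\gamma\le1/2$, we get
$$G\le-T/2+2x\bigl(4+\ln(1+x)\bigr)-x^2/4,$$
which tends to $-\infty$ as $T+x\to\infty$. On bounded sets, with $v=(T+x^2)/2x$,
$$G=l^2-(x-l)^2-2x(v-1-\ln v)+O(1/a).\tag{8}$$
The leading term has its unique maximum $l^2$ at $(T,x)=(c_*,l)$. This proves (a).

*Proof of (b).* Choose a large constant $K$, then a much larger constant $R$. Declare each literal a *candidate* with probability $R\theta$. Then $W$ is the mean, over the candidates, of $\sum R^{-|A|}$, summed over consistent sets $A$ of candidates. By Jensen's inequality and the Gibbs variational principle, any randomized rule producing such a set gives the lower bound
$$\ln W\ge\text{(mean entropy of the rule)}-\mathbb E|A|\ln R .$$

Scan the candidates in random order. Put $\lambda=a|\tau|/N$ and $\zeta=e^{\lambda/2}/2$, and stop if $\lambda$ reaches $3/2$. To test a candidate, examine the literals of its cascade one at a time. For each, expose the clauses that contain its negation and another currently false entry.

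Reject the candidate if its cascade exceeds $K$ literals. Reject it also if it, or the third entry of an exposed clause, involves a variable met before. Otherwise, if the cascade has $j$ literals, accept it with probability $w/R$, where $w=\zeta^j$. Set $w=0$ for a rejected candidate. The resulting seed set is consistent.

W.h.p. only $O(RKN/a)$ variables are ever met. A clause has not been looked at if two of its variables have never been examined. Given the past, each test is therefore the exploration of a Poisson$(\lambda)$ branching process, up to total variation $O(RK^2/a)$. Its size has the Borel law $P_\lambda(j)=e^{-\lambda j}(\lambda j)^{j-1}/j!$, and
$$\zeta^jP_\lambda(j)=\tfrac12P_{\lambda/2}(j).$$
Thus $\mathbb Ew=1/2$ and $\mathbb E[jw]=1/(2-\lambda)$. The errors here and below vanish on letting $\alpha$, then $R$, then $K$ tend to infinity.

There are $2NR\theta+o(N)$ candidates, and the increments of $|\tau|$ are bounded. By the differential equation method [12], $\lambda$ follows $d\lambda/ds=2a\theta/(2-\lambda)$ for $0\le s\le1$. It ends at $\lambda_1$, where $2\lambda_1-\lambda_1^2/2=2a\theta$. So $\lambda_1=2l+O(|a\theta-c_*|)<3/2$.

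Each test contributes at least $(w/R)(1-\ln w)-(w/R)^2$ to the lower bound. The total is
$$N\theta+\frac Na\int_0^{\lambda_1}\Bigl(l-\frac\lambda2\Bigr)d\lambda=N\theta+\frac Na\Bigl[l^2-\Bigl(\frac{\lambda_1}2-l\Bigr)^2\Bigr].$$
Since $\theta\ge\ln(1+\theta)$, this proves (b).

*Proof of (c).* By (b) and the concentration of $\ln Z$, w.h.p. $Z$ matches the bound (8) up to an arbitrarily small multiple of $N/a$ in the exponent, for $\eta_0$ small and $\alpha$ large. Markov's inequality and (8) then give the assertion on $|\tau|$. We restrict to such sizes.

Let $r=\lfloor\rho N/a\rfloor$, for a small constant $\rho\le\eta$ chosen before $\eta_0$. Call a configuration *rigid* if, in some $O\subset\tau$ of size $r$, at least $3r/4$ literals have an active reason with both premises in $O$. In the calculation of (a), each such literal costs an extra factor at most $(r/|\tau|)^2$. Rigidity therefore multiplies the bound by at most
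$$(2e|\tau|/r)^r\,(r/|\tau|)^{3r/2}\le e^{-r}.$$
So rigid configurations have exponentially small Gibbs probability.

Now take two configurations, the first not rigid, with $|\tau\cap\tau'|\ge r$. In each, fix an order of derivation and designate one reason for every literal that is not a seed. Let $O$ consist of the first $r$ literals of $\tau\cap\tau'$, in the order of $\tau$.

At least $r/4$ literals of $O$ are either seeds of the first configuration, or have a designated reason with a premise outside $O$. Such a premise comes earlier, so it is not in $\tau'$. That clause is then not a reason in the second configuration. Hence the number of clauses designated twice is at most the number of common variables minus $r/4$.

Let $n\le3N/a$ be the number of variables assigned in at least one configuration, and let $\sigma=|A|+|A'|$. These variables span at least $n-\sigma+r/4$ clauses. We now count:

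- There are at most $a^ne^{N/a}$ choices of the variables, and $25^n$ choices of $(\tau,A,\tau',A')$ on them.
- The seeds have weight at most $a^{-\sigma}$.
- The number of spanned clauses is Poisson with mean at most $CN/a^2$. It is at least $h$ with probability at most $a^{-h}e^{CN/a}$.

The expected total weight of these pairs is at most $e^{CN/a}a^{-r/4}$. This is exponentially small for large $\alpha$, while $Z\ge1$. ∎

### 3. The cavity identity

Fix $\delta>0$ and $\theta\in I$, and let $K=\lfloor\ln\ln\ln N\rfloor$. For a configuration and a literal $\ell$, define $X_\ell=(f_\ell,q_\ell)$ as follows. The first coordinate is the indicator that $\ell$ is false. The second is $y^j$ if adding $\ell$ to the seeds assigns $j\le K$ new literals without contradiction, and $0$ otherwise.

We decompose $\mu$ by pinning [13]. Choose a number uniformly in $\{1,\dots,K\}$, and choose that many uniform literals. A *state* is a class of configurations having the same values of $X$ at these literals. There are $N^{o(1)}$ states.

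Revealing $X_{\ell'}$ lowers the conditional variance of $X_\ell$ by at least a constant times their squared covariance. These decrements telescope. So the squared covariance within a state, averaged over states and over pairs of literals, has expectation $O(1/K)$.

Products over any bounded number of random literals then factorize within states, up to $o(1)$ in mean. Indeed, the mean square of the expectation of a centred product is a two-replica average of a product of centred overlaps. The mean square of each overlap is the averaged squared covariance.

The message of $\ell$ in a state is the conditional mean of $X_\ell$. Sample states $1,2,\dots$ independently according to their Gibbs weights. Let $\Pi_N$ be the empirical law, over literals, of the sequence of messages $(m^1_\ell,m^2_\ell,\dots)$. By compactness, we may consider any subsequential limit in law $\Pi$. It is exchangeable in the state index.

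By Lemma 1(c), the marginals $\pi^j$ of $\Pi$ lie in $\mathcal P$ almost surely. Here we use that $\pi^j(f^2)$ is the mean of $|\tau\cap\tau'|/2N$ within a state, and that there are only $N^{o(1)}$ states.

Run (2,3) in every coordinate, with common families $S,\bar S$ and inputs drawn independently from $\Pi$. Call the outputs $z^j$ and $m_0^j$. Write $\langle\cdot\rangle$ for the Cesàro average over $j$, which exists by de Finetti's theorem.

**Lemma 2.** *For every bounded measurable $\Psi$ that depends only on the first $r$ coordinates,*
$$\mathbb E\Bigl[\Bigl(\Psi(\Pi,m_0)-\int\Psi(\Pi,m)\,\Pi(dm)\Bigr)\prod_{j\le r}\frac{z^j}{\langle z\rangle}\Bigr]=0.\tag{9}$$

*Proof.* Enlarge $F_N$ to an instance of the same Poisson model by adding one variable and its clauses. Asymptotically these clauses form the families $S,\bar S$. Their other entries are uniform literals, which we call the inputs. W.h.p. all degrees are at most $\ln N$. Hence the inputs and the pinned literals are at mutual distance much larger than $K$.

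Fix an old configuration. Sum over the activity of the new clauses and over the seed status of the new variable. Cascades of size at most $K$ started at different inputs do not interact. A larger cascade carries a factor at most $y^K=o(1)$. So the weight is multiplied by the polynomial $z$ of (3), evaluated at the $X$ values of the inputs, up to $o(1)$. Likewise, the weighted sums of the two coordinates of $X$ at the new literal are the numerators in (3).

These polynomials are multilinear in the inputs, and $z\ge\delta^{|S|+|\bar S|}$. Factorization within states now gives three facts, each up to $o(1)$ in mean:

1. The weight of a state is multiplied by its value of $z$, divided by the Gibbs average of $z$.
2. In each state, the new literal has message $m_0$.
3. The message of a random old literal is unchanged.

We have used that $X$ is unchanged at a literal far from the new variable, unless the new cascade exceeds $K$. In particular, the old and new partitions into states agree up to Gibbs probability $o(1)$.

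In the enlarged instance, the new literal is exchangeable with all the others. Its messages are therefore a sample from the empirical law. This yields (9) for continuous $\Psi$: the Gibbs average of $z$ is approximated in $L^2$, uniformly in $N$, by averages over sampled states. Equality of measures extends (9) to measurable $\Psi$. ∎

### 4. Nearly frozen literals

We first show that every $\pi$ in the support of the law of $\pi^1$ satisfies
$$\pi(g)\le\frac{1+2\theta}{s}\,\mathbb E_\pi g(m_0)+\frac{\mathbb P_\pi(z\le s')}{1-s/s'}\tag{10}$$
for all Borel $0\le g\le1$ and all $0<s<s'\le1$.

Let $\mathcal C$ be a small ball around $\pi$. Apply (9) with
$$\Psi=g(m^r)\,\mathbf 1\{\pi^r\in\mathcal C,\ \pi^j\notin\mathcal C\text{ for }j<r\},$$
and sum over $r$. The geometric series gives
$$\mathbb E\Bigl[\frac{\langle z\,(g(m_0)-\pi^j(g))\rangle_{\mathcal C}}{\langle z\rangle_{\mathcal C}}\ ;\ \langle\mathbf 1_{\mathcal C}\rangle>0\Bigr]=0,$$
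where $\langle\cdot\rangle_{\mathcal C}$ averages over the indices with $\pi^j\in\mathcal C$.

When $\langle z\rangle_{\mathcal C}\ge s$, use $z\le1+2\theta$. When $\langle z\rangle_{\mathcal C}<s$, a fraction at least $1-s/s'$ of these indices have $z\le s'$, and Markov's inequality applies. Shrinking $\mathcal C$ gives (10) for continuous $g$, and approximation gives it for Borel $g$. Every fixed point, including one with $\delta=0$, satisfies (10) trivially.

**Lemma 3.** *Let $0\le\delta\le a^{-2}$, let $\pi\in\mathcal P$ satisfy (10), and put $u=af$. Then*
$$\pi(u^{20})\le C,\qquad\pi\bigl((1-f)^{-20};\,f>\tfrac12\bigr)\le Ca^{-6}.\tag{11}$$
*Consequently $\mathbb E(aD)^{20}\le C$ and $\mathbb E(U\bar U)^{-40}\le2$. In the large-ratio limit, in probability,*
$$(u,q)\to(l,\tfrac12),\qquad H,\bar H\to\tfrac12,\qquad a(1-U),\ a(1-\bar U)\to l^2,\qquad z\to1.$$

*Proof.* Let $\mu_r=\pi(f^r)$. Taking $s=1/4$ and $s'=1/2$ in (10), and using (7), gives $\mu_r\le C(\theta^r+\mathbb ED^r)$ for $r\le20$.

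The $j$th cumulant of $D$ is $2a\mu_j^2$. If $\mu_j\le Ca^{-j}$ for $j<r$, then $\mathbb ED^r\le Ca^{-r}+2a\mu_r^2$. For $r\ge2$ we have $a\mu_r\le\eta$, so the last term can be absorbed. Induction from $\mu_1\le1/a$ proves the first bound in (11), and the bound on $D$.

For the second bound, put $Y=-\ln(1-f)$ and
$$B(h)=\pi\bigl(e^{20\min(Y,h)};\,f>\tfrac12\bigr).$$
This function is continuous, and $B(0)\le Ca^{-20}$. Suppose that $B(h)\le1/a$.

Let $\Sigma_h$ be $\Sigma$ with each term truncated at $h$. If $f_1f_2>1/2$, then both $f_i$ exceed $1/2$ and the term is at most $\min(Y_1,Y_2)$. Otherwise the term is at most $2f_1f_2$. Hence
$$\mathbb Ee^{40\Sigma_h}\le\exp\bigl(C/a+2aB(h)^2\bigr)\le2,$$
so $\mathbb P(\Sigma\ge v)\le2e^{-40v}$ for $v\le h$. Apply (10) with $s'=2s=e^{-3v/4}$, and use (7). For $l<v\le h$ this gives
$$\pi(Y\ge v)\le C\min(a^{-20},e^{-30v}).$$
Integration yields $B(h)\le Ca^{-20/3}<1/a$. By continuity, this holds for every $h$. This proves (11) and the bound on $(U\bar U)^{-1}$.

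Finally, take $s=1-2a^{-1/3}$ and $s'=1-a^{-1/3}$ in (10). Then $\pi$ is within total variation $Ca^{-1/3}$ of the law of $m_0$. The moment bounds show that:

- $z$ concentrates at $1$;
- $a(1-U)$ and $a(1-\bar U)$ concentrate at $(a\mu_1)^2$;
- $H$ and $\bar H$ concentrate at $\xi=\exp(-2a\mu_1\pi(k))$.

Under $\pi$, therefore, $q$ concentrates at $\xi$ and $u$ at $(a\theta+(a\mu_1)^2)\xi$. Since $a\mu_1\to l$ and $a\theta\to c_*$, uniform integrability forces $\xi\to l/(c_*+l^2)=1/2$. ∎

### 5. Replica symmetry and uniqueness

Use the coordinates $(u,q)$, and condition on $\Pi$. Let $\Delta$ be the difference between the first two coordinates of an input. Put $\bar\Delta=\mathbb E\Delta$ and $\Gamma=\mathbb E|\Delta|^2$. Let $\Delta_0$ be the difference between the two outputs, and let $\Xi=z^1z^2/\langle z\rangle^2$.

**Lemma 4.** *We have*
$$\Delta_0=\mathcal M\bar\Delta+\mathcal R,\qquad\mathcal M=\begin{pmatrix}0&2l^2\\-1/2&l\end{pmatrix},\qquad\mathbb E\bigl[\Xi|\mathcal R|^2\bigr]\le\epsilon\,\Gamma,$$
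*where $\epsilon\to0$ in the large-ratio limit. The same holds with $\Xi=1$ for any coupling of two laws satisfying Lemma 3.*

*Proof.* Interpolate linearly between the two coordinates. The conclusions of Lemma 3 persist along the interpolation, up to constants. Then
$$\Delta_0=\frac1a\sum_iJ_i\Delta_i,$$
where $i$ runs over the $d$ inputs, and $J_i$ is $a\,\partial(u_0,q_0)/\partial(u_i,q_i)$ averaged along the interpolation. Let $i'$ be the other input in the clause of $i$. Differentiating (3) bounds the integrand by
$$C(1+u_{i'})(1+aD)(U\bar U)^{-2}.$$

Condition on input $i$, in all coordinates. By the Mecke formula, the other clauses remain Poisson and $i'$ is a fresh sample. The clause of $i$ adds at most $u_{i'}$ to $aD$, and multiplies $U\bar U$ by at least $1-f_{i'}$. These bounds do not involve input $i$.

Now use Lemma 3, Hölder's inequality, and Jensen's inequality for $\langle z\rangle^{-1}$. They show that
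$$(1+\Xi)(1+|J_i|^2)(1+d/a)$$
is uniformly integrable, whatever the value of input $i$.

Each numerator in (3) is affine in input $i$, and the derivatives of $z$ contribute terms that vanish in the limit. So, again uniformly in input $i$, $\Xi\to1$ and $J_i\to J_i^*$ in probability, where
$$J_i^*=\begin{pmatrix}-l/2&l^2\\0&0\end{pmatrix}\ \text{ in }S,\qquad J_i^*=\begin{pmatrix}l/2&0\\-1/4&l/2\end{pmatrix}\ \text{ in }\bar S.$$
By Cauchy–Schwarz and the Mecke formula,
$$\mathbb E\Bigl[\Xi\,\Bigl|\frac1a\sum_i(J_i-J_i^*)\Delta_i\Bigr|^2\Bigr]\le\mathbb E\Bigl[\Xi\,\frac d{a^2}\sum_i|J_i-J_i^*|^2|\Delta_i|^2\Bigr]\le\epsilon\,\Gamma .$$

Each family has $2a$ inputs on average. Therefore $\Lambda=a^{-1}\sum_iJ_i^*\Delta_i-\mathcal M\bar\Delta$ is a centred compound Poisson sum, with $\mathbb E|\Lambda|^2\le C\Gamma/a$. This bounds the part of $\mathbb E[\Xi|\Lambda|^2]$ on $\{\Xi\le2\}$. On $\{\Xi>2\}$, use
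$$|\Lambda|^2\le Cda^{-2}\sum_i|\Delta_i|^2+C\Gamma$$
and the same uniform integrability. ∎

The matrix $1-\mathcal M$ has determinant $1-l+l^2>0$. Put $v=(1-\mathcal M)\bar\Delta$, and now average over $\Pi$ as well. Identity (9) with $\Psi=v\cdot\Delta$ gives
$$\mathbb E[\Xi|v|^2]=\mathbb E[\Xi\,v\cdot\mathcal R].$$
Hence $\mathbb E[\Xi|\bar\Delta|^2]\le C\epsilon\,\mathbb E\Gamma$. Identity (9) with $\Psi=|\Delta|^2$ then gives
$$\tfrac12\mathbb E\Gamma\le\mathbb E[\Xi\,\Gamma]=\mathbb E[\Xi|\Delta_0|^2]\le C\epsilon\,\mathbb E\Gamma .$$
Thus $\Gamma=0$: all states have the same messages. In particular $z^1=\langle z\rangle$, and (9) says that $\pi^1$ is almost surely a fixed point.

For uniqueness, couple two fixed points in $\mathcal P$ so as to minimize $\Gamma$. The outputs form another coupling, so $\mathbb E\Delta_0=\bar\Delta$ and $\Gamma\le\mathbb E|\Delta_0|^2$. Lemma 4 with $\Xi=1$ gives first $|\bar\Delta|^2\le C\epsilon\Gamma$, and then $\Gamma\le C\epsilon\Gamma$. So the two laws coincide. This argument also covers $\delta=0$.

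For $\delta>0$, we have proved that the empirical law of the messages converges to the unique fixed point $\pi_\delta\in\mathcal P$. We have also proved that the variables $X$ at random literals factorize under $\mu$ itself.

### 6. The free energy

Let $\Phi_\delta$ be (4) evaluated at $\pi_\delta$, with $y=1-\delta$. We use the scheme of Aizenman, Sims and Starr [14].

Take $\alpha_N=\alpha$, and let $F'$ consist of the clauses of $F_{N+1}$ that avoid the last variable. Their mean number is $\alpha N-2\alpha+o(1)$, so Note 5 applies to $F'$. Restoring the last variable multiplies $Z$ asymptotically by $z$.

On the other hand, $F_N$ is obtained from $F'$ by adding Poisson$(2\alpha+o(1))$ clauses. Each multiplies the weight of a configuration by $1-y\chi$, evaluated at the $X$ values of its entries, up to $o(1)$. These factors again factorize.

The logarithms are uniformly integrable because $\delta>0$. Hence $\mathbb E\ln Z(F_{N+1})-\mathbb E\ln Z(F_N)\to\Phi_\delta$. Summing and using concentration gives
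$$N^{-1}\ln Z\to\Phi_\delta(\theta)\quad\text{in probability.}\tag{12}$$

The bounds (11) are uniform in $\delta$. Any limit point of $\pi_\delta$ as $\delta\to0$ thus has $f<1$ almost surely, and is a fixed point in $\mathcal P$ for $y=1$. This proves the existence claimed in the Theorem, and uniqueness gives convergence of $\pi_\delta$. Since $z\ge U\bar U$ and $1-y\chi\ge(1-f_1)(1-f_2)$, the same bounds give $\Phi_\delta\to\Phi$.

### 7. Restoring the hard constraints

**Lemma 5.** *Fix $\theta\in I$ and $\epsilon>0$. There is $\epsilon'>0$ such that, for large $N$, the original instance has the following property with probability at least $1-\epsilon$. For every set $\mathcal V$ of at most $\epsilon'N$ variables, the consistent seed sets whose propagation avoids $\mathcal V$ have total weight at least $e^{N(\Phi(\theta)-\epsilon)}$.*

*Proof.* In a softened configuration, draw an arrow from each premise of each active reason to the literal it implies. Let $r^n_\ell$ be $q_\ell$ times the indicator that, after $\ell$ is added to the seeds, $\ell$ starts a self-avoiding path of $n$ arrows. Let $\rho_n$ be the supremum, over sequences $\alpha_N\to\alpha$, of the limit superior of the mean of $r^n_\ell$.

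Evaluate $\rho_{n+1}$ at a new literal, as in Lemma 2. The first arrow uses a clause of $\bar S$, with one input $i'$ false and the other input $i$ starting a path of $n$ arrows. The inputs are far apart, so this path already exists when literal $i$ alone is added to the old seeds.

The numerator is thus at most $(1+\theta)\sum_if_{i'}r^n_i\bar H'$, up to $o(1)$, where a prime on a product omits the clause of $i$. The overlaps of the centred variables $X$ vanish by Note 5. So the other inputs factorize even against the bounded function $r^n_i$. The denominator is asymptotically at least $U\bar U'(1-f_{i'})$. Therefore
$$\rho_{n+1}\le2a(1+\theta)\;\pi_\delta\Bigl(\frac f{1-f}\Bigr)\,\mathbb E\Bigl[\frac{\bar H}{U\bar U}\Bigr]\rho_n .$$
By Lemma 3, the coefficient tends to $l<3/4$ in the large-ratio limit. Hence $\rho_n\le(3/4)^n$, uniformly in $\delta$.

Now choose constants in the following order.

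1. Take $\beta$ small.
2. Take $n$ so large that, with probability at least $1-\epsilon/2$, three quarters of the Gibbs measure has at most $\beta N$ true literals starting a path of $n$ arrows. This is possible by Markov's inequality.
3. Take $\epsilon'$ so small that w.h.p. the $n$-neighbourhood of any $5\epsilon'N$ variables has at most $\beta N$ variables. This follows from the uniform integrability of the degrees.
4. Take $\delta$ so small that $|\Phi_\delta-\Phi|<\epsilon/3$, and that configurations with more than $\epsilon'N$ inactive clauses have total weight $o(1)$. This follows from a binomial tail bound, since the seed sets have total weight at most $(1+2\theta)^N$.

At least half of $Z$ then comes from configurations with few path starts and few inactive clauses. For such a configuration, enlarge $\mathcal V$ by the variables of the inactive clauses, and by those of the $o(N)$ clauses in which the two models differ. Delete every seed from which a path of arrows, possibly empty, leads to the enlarged set. At most $2\beta N$ seeds are deleted.

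Propagation from the remaining set $A'$ avoids the enlarged set, because every derivation follows arrows from its seeds. So $A'$ is consistent in the original instance. The configurations giving a particular $A'$ have total weight at most
$$\theta^{|A'|}\sum_{j\le2\beta N}\binom{2N}j .$$
For small $\beta$, the lemma follows from (12). ∎

Together with (6) and (12), Lemma 5 gives $N^{-1}\ln W(\theta)\to\Phi(\theta)$ in probability on $I$. The functions $N^{-1}\ln W$ are 1-Lipschitz in $\ln\theta$. So the convergence is uniform on $I$, and $\Phi$ is continuous.

### 8. From seed sets to the search tree

The instance is w.h.p. unsatisfiable, so DPLL explores its whole tree. Grow the tree by generations. At each node, draw a variable uniformly among all $N$. If it is already assigned, give the node a single child. This does not change the law of $Q$.

Let $B_j$ be the number of living branches in generation $j$. For a fixed instance,
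$$n_j:=\mathbb EB_j=2^j\,\mathbb P(j\text{ independent uniform literals are consistent}).$$
Grouping sequences of literals by their underlying set gives
$$\sum_je^{-tN}\frac{(tN)^j}{j!}\,n_j=(1+\theta)^{-N}W(\theta),\qquad\theta=e^t-1.\tag{13}$$

*Upper bound.* A split after generation $N^2$ has probability at most $N2^Ne^{-N}$, by a union bound over variables and full assignments. For $j\le N^2$, taking $t=j/N$ in (13) gives $n_j\le CN(1+\theta)^{-N}W(\theta)$.

Values $\theta\in I$ are covered by Note 7. Values outside $I$ are covered by Lemma 1(a), inequality (6) with $\delta=a^{-2}$, and a union bound over $j$. They contribute less than $\theta=c_*/a$ does, by Lemma 1(b). Markov's inequality now gives $Q\le2^{N(\omega+\epsilon)}$ w.h.p., for every $\epsilon>0$.

*Lower bound.* Let $j_*\le N^2$ maximize $n_j$, and put $n_*=n_{j_*}\ge1$. Subsets of consistent sets are consistent. Hence any node has on average at most $n_*$ living descendants in generation $j_*$. Grouping pairs of branches by their last common node gives
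$$\mathbb EB_{j_*}^2\le(N^2+1)\,n_*^2 .$$
Since $Q+1\ge B_{j_*}$, the Paley–Zygmund inequality yields
$$\mathbb P(Q+1\ge n_*/2)\ge1/(8N^2).\tag{14}$$
Also $n_j\le2^N$, so (13) gives $n_*\ge(1+\theta)^{-N}W(\theta)-o(1)$ for $\theta\in I$. These statements hold for every instance. They also hold below any living node, with $W$ counting the seed sets that are consistent together with the assignment at that node.

Consider the nodes reached after $\lceil3\log_2N\rceil$ splits. Call such a node *quiet* if no clause contains two of its split variables. No propagation occurs on the way to a quiet node. Degrees are w.h.p. at most $\ln N$, so a random descent is quiet with probability $1-o(1)$. Hence there are w.h.p. at least $N^3/2$ quiet nodes.

For each quiet node, apply Lemma 5 at a maximizing $\theta$, with $\mathcal V$ consisting of its split variables and their neighbours. Every seed set counted by the lemma remains consistent together with the assignment at the node. So the subtree has $n_*\ge2^{N\omega}e^{-\epsilon N}-o(1)$.

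Given the instance and the top of the tree, these subtrees are independent. By (14), w.h.p. one of them has at least $n_*/2-1$ splits. Since $\epsilon$ is arbitrary, (5) follows. The large-$\alpha$ behaviour of $\omega$ follows from (8) and Lemma 1(b). ∎

## REFERENCES

[1] M. Davis, G. Logemann and D. Loveland, Commun. ACM **5**, 394 (1962).

[2] M.-T. Chao and J. Franco, SIAM J. Comput. **15**, 1106 (1986).

[3] V. Chvátal and E. Szemerédi, J. ACM **35**, 759 (1988).

[4] P. Beame, R. Karp, T. Pitassi and M. Saks, SIAM J. Comput. **31**, 1048 (2002).

[5] S. Cocco and R. Monasson, Phys. Rev. Lett. **86**, 1654 (2001).

[6] S. Cocco and R. Monasson, *Heuristic average-case analysis of the backtrack resolution of random 3-Satisfiability instances*, arXiv:cs/0401011.

[7] R. Monasson, *A generating function method for the average-case analysis of DPLL*, arXiv:cs/0506069.

[8] D. E. Knuth, Math. Comp. **29**, 121 (1975).

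[9] E. Maneva, E. Mossel and M. J. Wainwright, *A new look at survey propagation and its generalizations*, arXiv:cs/0409012.

[10] F. Altarelli, A. Braunstein, L. Dall'Asta and R. Zecchina, *Large deviations of cascade processes on graphs*, arXiv:1305.5745.

[11] M. Talagrand, Probab. Theory Relat. Fields **119**, 187 (2001); D. Panchenko, *On the replica symmetric solution of the K-sat model*, arXiv:1304.6052.

[12] N. C. Wormald, Ann. Appl. Probab. **5**, 1217 (1995).

[13] A. Montanari, Eur. Trans. Telecommun. **19**, 385 (2008); A. Coja-Oghlan, F. Krzakala, W. Perkins and L. Zdeborová, Adv. Math. **333**, 694 (2018).

[14] M. Aizenman, R. Sims and S. L. Starr, Phys. Rev. B **68**, 214403 (2003).
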